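\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sk}{\mathbf{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ea}{\mathbb{E}}
\newcommand{\et}{\mathbb{E}^{\mathrm{tor}}}
\newcommand{\p}{\mathbb{P}^1}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\bAut}{\mathbf{Aut}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Num}{\mathrm{Num}}

\begin{document}

\title[Surface fibrations and one-dimensional groups]
{Surface fibrations and one-dimensional groups: a short proof of Gu's structure theorem}
\author{Claude}
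\date{Autonomous unpublished manuscript}

\begin{abstract}
Gu proved, in every characteristic, that a relatively minimal surface fibration with smooth generic fibre of positive genus comes from a very special quotient of a product of curves once infinitely many automorphisms of the base lift to the surface. We give a short proof, by finding a one-dimensional algebraic group that acts on the fibration and trivializing the fibration along an orbit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $\sk$ of any characteristic, and a relatively minimal surface fibration $f\colon X\to C$ over $\sk$ whose generic fibre is smooth of genus $g\ge 1$. The symmetries of $f$ form its \emph{equivariant automorphism group}
$$
\ea(X/C):=\{(\tau,\sigma)\in \Aut_\sk(X)\times\Aut_\sk(C)\mid f\circ\tau=\sigma\circ f\}.
$$
Forgetting $\tau$ gives an exact sequence
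$$
1\to \Aut_C(X)\to \ea(X/C)\to \B(X/C)\to 1,
$$
in which $\B(X/C)$ consists of the automorphisms of $C$ that lift to $X$. For a torsor $T\to U$ under a $\sk$-group scheme $G$, we write $\et(T/U)$ for the analogous group of pairs $(\tau,\sigma)$, where $\tau$ is now required to commute with $G$.

If $\B(X/C)$ is infinite, then $f$ is isotrivial. Over the complex numbers, $X$ is then birational to a quotient of a product of curves \cite{Serrano}, and Prokhorov and Shramov \cite{PS} showed that $f$ cannot be the Iitaka fibration of a surface of Kodaira dimension one. In positive characteristic, infinitesimal group schemes intervene, and an isotrivial genus one fibration need not come from a product of smooth projective curves \cite[Prop.~1.2]{Gu}. Gu nevertheless obtained the following structure theorem. The purpose of this note is to prove it in a simpler way.

\begin{Thm}[{\cite[Thm.~1.4]{Gu}}; see Theorem~\ref{Thm: main}]\label{Thm: front}
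Assume that $\B(X/C)$ is infinite, and let $U\subseteq C$ be the smooth locus of $f$. Then there exist a smooth projective curve $F$ of genus $g$, a finite subgroup scheme $G\subseteq\bAut_\sk(F)$ and a $G$-torsor $T\to U$ with the following properties:
\begin{enumerate}
\item[(i)] $T$ is a smooth irreducible curve;
\item[(ii)] $\et(T/U)$ is infinite;
\item[(iii)] the action of $G$ extends to the smooth completion $C'$ of $T$, and $C'/G=C$;
\item[(iv)] for the diagonal actions, $X_U\simeq (F\times T)/G$ over $U$, and $X$ is the relatively minimal model over $C$ of the minimal resolution of $(F\times C')/G$.
\end{enumerate}
$$
\xymatrix{
X_U\ar[r]^-{\simeq}\ar[d] & (F\times T)/G\ar[d] & X\ar@{-->}[r]\ar[d]_f & (F\times C')/G\ar[d]\\
U\ar@{=}[r] & T/G & C\ar@{=}[r] & C'/G
}
$$
\end{Thm}

The second half of (iv) spells out the dashed arrow labelled ``minimal resolution'' in \cite[Thm.~1.4]{Gu}. This arrow cannot always be made a morphism (Example~\ref{Exa: IV}).

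The proof in \cite{Gu} starts from isotriviality. It builds a finite torsor trivializing $f$, by separate constructions for $g=1$ and $g\ge2$, and lifts automorphisms to it. That torsor may be reducible and non-reduced. It is replaced by a smooth irreducible one through flat cohomology computations and an induction on the infinitesimal part of the structure group. A further analysis of automorphisms of affine curves over Artinian rings then gives (iii).

We reverse the order, and produce the group of symmetries before the torsor.

\begin{Prop}[Proposition~\ref{Prop: H}]
If $\B(X/C)$ is infinite, then $\ea(X/C)$ contains a connected algebraic group $H$ of dimension one that acts non-trivially on $C$.
\end{Prop}

The torsor is now simply an orbit map $H\to H\cdot c\subseteq C$. The group $G$ is the stabilizer of $c$, and $F$ is the fibre over $c$. Properties (i)--(iii) hold because $H$ is $\Ga$, $\Gm$ or an elliptic curve, so no torsor has to be reduced or classified. The argument never refers to the characteristic, and it does not use isotriviality, Jacobian fibrations or flat cohomology. Its main input is the finite generation of the N\'eron--Severi group, which takes the place of the Lang--N\'eron theorem in \cite{Gu}. We also recover Gu's application to the Kodaira dimension.

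\begin{Cor}[{\cite[Cor.~1.5]{Gu}}; see Corollary~\ref{Cor: list}]
Assume that $g=1$ and that $\B(X/C)$ is infinite. Then either $C$ is elliptic and $\kappa(X)=0$, or $C$ is rational and $\kappa(X)=-\infty$.
\end{Cor}

Three ideas are borrowed. The first is to pass to the stabilizer of a divisor class on the generic fibre, correcting lifts by translations. This is due to Gu \cite[Prop.~7.13]{Gu}, and we reprove what we need in Lemma~\ref{Lem: large}. The second is that the automorphisms fixing a polarization form a group of finite type. This is classical; see \cite{Fujiki,Lieberman} for K\"ahler manifolds and \cite{BrionNotes} for projective varieties. The third is the standard description of a variety over a homogeneous space as an associated bundle. It is applied to surfaces with a connected group action by Fong \cite{Fong}, Brion \cite{BrionCurves} and Fong--Maccan \cite{FM}. Martin \cite[\S~4]{Martin} studies how the connected automorphism scheme of an elliptic surface acts on the base. These last four works start from a connected group, whereas Theorem~\ref{Thm: front} starts from an abstract infinite group. The link, and the observation behind this note, is that Gu's stabilizer is an algebraic group (Lemma~\ref{Lem: algebraic}).

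\medskip
\begin{center}
{\bf Conventions}
\end{center}
\begin{enumerate}
\item[a)] Varieties are integral, and products without a subscript are over $\sk$.
\item[b)] In a surface fibration $f\colon X\to C$, both $X$ and $C$ are smooth and projective, and the generic fibre $X_\eta$ is smooth and geometrically connected. A divisor is \emph{vertical} if it is supported on fibres, and $f$ is \emph{relatively minimal} if no $(-1)$-curve is vertical. The \emph{smooth locus} is the set of points of $C$ with smooth fibre. We put $X_V:=X\times_CV$.
\item[c)] The signs $\sim$ and $\equiv$ stand for linear and numerical equivalence, and $D_\eta$ is the restriction of a divisor $D$ to $X_\eta$.
\item[d)] An \emph{algebraic group} is a smooth $\sk$-group scheme of finite type. Fibres, stabilizers of points and faithfulness are meant scheme-theoretically, and torsors are fppf torsors.
\end{enumerate}

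\section{Preliminaries}

This section lists the textbook results that we use.

\subsection{Groups and quotients}\label{Sub: groups}
Let a finite group scheme $G$ act on a quasi-projective variety $Y$. The quotient $Y\to Y/G$ exists, is finite, and is given locally by rings of invariants. It is a $G$-torsor if the action is free \cite[\S~12, Thm.~1]{Mumford}. If $Y$ is normal then so is $Y/G$, since $A^G=A\cap\mathrm{Frac}(A^G)$ for a domain $A$. If $Y_0\subseteq Y$ is a $G$-stable dense open subset, then $G\times Y_0$ is schematically dense in $G\times Y$. Hence the triviality of the action, and the equivariance of a morphism from $Y$ to a $G$-variety, can be tested on $Y_0$.

\begin{Prop}[{\cite[Ch.~7]{Milne}, \cite[Thm.~10.9]{Borel}}]\label{Prop: groups}
Let $H$ be a connected algebraic group.
\begin{enumerate}
\item If $H$ acts on a variety and $c$ is a closed point with stabilizer $G$, then the orbit $H\cdot c$ is a locally closed subvariety and $H\to H\cdot c$ is a $G$-torsor.
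\item If $\dim H=1$, then $H$ is an elliptic curve, $\Ga$ or $\Gm$.
\end{enumerate}
\end{Prop}

In case (2), $H$ is commutative. Its translation action on itself extends to its smooth completion, and each added point has stabilizer $H$. Indeed, for $\Ga$ and $\Gm$ these are the actions $t\mapsto t+h$ and $t\mapsto ht$ on $\p$.

\subsection{Models and divisors}

\begin{Prop}[Minimal models, {\cite[\S\S~9.2--9.3]{Liu}}]\label{Prop: models}
Let $Y,Y'$ be smooth surfaces, projective and flat over a smooth curve that need not be complete, with smooth geometrically connected generic fibres of positive genus. Suppose that $Y'$ has no vertical $(-1)$-curve. Then every isomorphism of the generic fibres extends to a morphism $Y\to Y'$, which is a composite of contractions of vertical $(-1)$-curves. In particular it is an isomorphism if $Y$ has no such curve either.
\end{Prop}

\begin{Prop}[{\cite[Exp.~XIII, Thm.~5.1]{SGA6}, \cite[Thm.~V.1.9]{Hartshorne}}]\label{Prop: NS}
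Let $X$ be a smooth projective surface.
\begin{enumerate}
\item The group $\Pic(X)/\Pic^0(X)$ is finitely generated. Hence $\Num(X)$ is a lattice and, as $\Pic^0(X)$ is divisible, $\Pic(X)/n\Pic(X)$ is finite for every $n\ge1$.
\item (Hodge index theorem.) If $D^2>0$, then $D^\perp\subseteq\Num(X)$ is negative definite.
\end{enumerate}
\end{Prop}

\subsection{Automorphisms}\label{Sub: aut}

\begin{Prop}[{\cite[\S~4.c]{FGA}}]\label{Prop: Hilb}
The automorphism functor of a projective variety $X$ is represented by a group scheme $\bAut_\sk(X)$, which is open in the Hilbert scheme of $X\times X$ via graphs. In particular, for an ample divisor $L$ and a polynomial $P$, the automorphisms $\tau$ with $\chi(X,m(L+\tau^*L))=P(m)$ for all $m$ lie in an open subscheme of finite type.
\end{Prop}

The group $\ea(X/C)$ is cut out in $\bAut_\sk(X)\times\bAut_\sk(C)$ by the closed conditions $f(\tau(x))=\sigma(f(x))$, for $x\in X(\sk)$. We give it, and its closed subgroups, the reduced structure. They are then smooth group schemes, locally of finite type. Note that $\bAut_\sk(C)$ is of finite type.

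Now let $Z$ be a smooth projective geometrically connected curve over a field $K$. If $Z$ has genus one, each divisor $M$ of degree zero on $Z$ defines a translation $t_M\in\Aut_K(Z)$, given on geometric points by $t_M(x)\sim x+M$. For every divisor $\Delta$ on $Z$ we have
\begin{equation}\label{eq: translation}
t_M^*\Delta\sim \Delta-(\deg\Delta)\,M .
\end{equation}
This is clear over $\overline K$, and $\Pic(Z)$ injects into $\Pic(Z_{\overline K})$.

\begin{Lem}\label{Lem: curve}
If $Z$ has positive genus, only finitely many $K$-automorphisms of $Z$ fix a given divisor class of degree $n>0$.
\end{Lem}
\begin{proof}
We may assume $K=\overline K$. In genus at least two, $\Aut_K(Z)$ is finite. In genus one the translations have finite index, and by \eqref{eq: translation} those fixing the class form the finite group $\Pic^0(Z)[n]$.
\end{proof}

\section{Fibrations with infinite action on the base}

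\subsection{Statement of the main result}
By a \emph{triple} $(H,G,F)$ of genus $g$ we mean a connected algebraic group $H$ of dimension one, a finite subgroup scheme $G\subseteq H$, and a smooth projective curve $F$ of genus $g$ with a faithful $G$-action. Given a triple, let $C'$ be the smooth completion of $H$, and put
$$
T:=H\quad\text{if } G\neq1,\qquad\qquad T:=C'\quad\text{if } G=1 .
$$
The group $G$ acts on $T$ and $C'$ by translations, and diagonally on their products with $F$. It acts freely on $T$, so $T\to T/G$ is a $G$-torsor. The translations by $H(\sk)$ preserve $T$ and commute with $G$, so they give infinitely many equivariant automorphisms of this torsor. Theorem~\ref{Thm: front} is therefore contained in the next statement.

\begin{Thm}\label{Thm: main}
Let $f\colon X\to C$ be a relatively minimal surface fibration of genus $g\ge1$ with smooth locus $U$, and assume that $\B(X/C)$ is infinite. Then there are a triple $(H,G,F)$ of genus $g$ and an identification $C=C'/G$ such that
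\begin{enumerate}
\item $X$ is obtained from the minimal resolution of $(F\times C')/G$ by successively contracting vertical $(-1)$-curves;
\item $U=T/G$, and $X_U\simeq(F\times T)/G$ over $U$.
\end{enumerate}
\end{Thm}

We deduce the theorem in \S~\ref{Sub: proof} from the following proposition, which is proved in \S~\ref{Sub: H}.

\begin{Prop}\label{Prop: H}
Under the hypotheses of Theorem~\ref{Thm: main}, $\ea(X/C)$ has a closed connected algebraic subgroup $H$ of dimension one that acts non-trivially on $C$.
\end{Prop}

\subsection{Proof of Theorem~\ref{Thm: main}}\label{Sub: proof}
Take $H$ as in Proposition~\ref{Prop: H}, and a closed point $c\in C$ that is not fixed by $H$. Its orbit $O$ is open in $C$, its stabilizer $G\subseteq H$ is finite, and the orbit map $\nu\colon H\to O$ is a $G$-torsor. The open set $U$ is $H$-stable and meets $O$, so it contains $O$. Thus $F:=f^{-1}(c)$ is a smooth curve of genus $g$. As $G$ is commutative, we may let it act on $F$ by $x\mapsto\gamma^{-1}x$.

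\smallskip
{\bf Step 1: trivialization along the orbit.} The morphism
$$
\phi\colon F\times H\to X\times_CH,\qquad (x,h)\mapsto(hx,h)
$$
is an isomorphism, with inverse $(y,h)\mapsto(h^{-1}y,h)$. It turns the diagonal action $(x,h)\mapsto(\gamma^{-1}x,\gamma h)$ of $G$ into the action on the second factor of $X\times_CH$. The projection $X\times_CH\to X_O$ is a $G$-torsor, being a base change of $\nu$. Therefore
\begin{equation}\label{eq: quotient}
X_O\simeq(F\times H)/G\qquad\text{over}\quad O=H/G .
\end{equation}

Let $G_0\subseteq G$ be the kernel of the action on $F$. For scheme-valued points $\gamma,h,x$ of $G_0,H,F$ we have $\gamma hx=h\gamma x=hx$. Since $F\times H\to X_O$ is faithfully flat, $G_0$ acts trivially on $X_O$, hence on $X$, and hence on $C$. But $H$ is a subgroup scheme of $\bAut_\sk(X)\times\bAut_\sk(C)$, so $G_0=1$. Thus $(H,G,F)$ is a triple.

The complete normal curve $C'/G$ contains $H/G=O$ as an open subset, so $C'/G=C$. We keep the name $\nu$ for the quotient map $C'\to C$. Assertion (1) now follows from \eqref{eq: quotient} and Proposition~\ref{Prop: models}.

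\smallskip
{\bf Step 2: the smooth locus.} If $G=1$, then $X=F\times C$ by (1), and (2) is clear. Assume $G\ne1$. By \eqref{eq: quotient} it is enough to show that $U=O$.

Suppose not. Then $W:=\nu^{-1}(U)$ contains a point $w\notin H$. Both $F\times W$ and $X\times_CW$ are smooth over $W$, so neither has a vertical $(-1)$-curve. By Proposition~\ref{Prop: models}, $\phi$ extends to a $W$-isomorphism
$$
F\times W\simeq X\times_CW ,
$$
which is $G$-equivariant by density. The point $w$ is fixed by $H$, hence by $G$, so $G$ acts on the two fibres over $w$. On the left this is the faithful action on $F$. On the right the action is trivial, because $G$ acts only through the factor $W$. This contradicts $G\neq1$. \qed

\subsection{Proof of Proposition~\ref{Prop: H}}\label{Sub: H}
We choose a divisor $D$ on $X$ with
$$
D^2>0\qquad\text{and}\qquad n:=\deg D_\eta>0
$$
as follows. If $g=1$, let $D$ be any ample divisor. If $g\ge2$, let $D$ be $K_X$ plus a large multiple of a fibre. For $(\tau,\sigma)\in\ea(X/C)$, the divisor $V_\tau:=\tau^*D-D$ has degree zero on $X_\eta$. Put
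$$
N:=\{(\tau,\sigma)\in\ea(X/C)\mid (V_\tau)_\eta\sim0\}.
$$
This is a subgroup. Indeed $\Pic(X_\eta)$ is the quotient of $\Pic(X)$ by the classes of vertical divisors, so $\ea(X/C)$ acts on it, and $N$ consists of the elements fixing the class of $D_\eta$.

\begin{Lem}[{cf. \cite[Prop.~7.13]{Gu}}]\label{Lem: large}
The homomorphism $N\to\B(X/C)$ has finite kernel, and its image has finite index.
\end{Lem}
\begin{proof}
The kernel is finite by Lemma~\ref{Lem: curve}. If $g\ge2$, then $N=\ea(X/C)$ by the choice of $D$, and we are done.

Let $g=1$. The pairs $(\tau,\sigma)$ acting trivially on the finite group $\Pic(X)/n\Pic(X)$ form a subgroup of finite index in $\ea(X/C)$. For such a pair we have $\tau^*D\sim D+nM$, where $M$ is a divisor with $\deg M_\eta=0$. By Proposition~\ref{Prop: models}, the translation of $X_\eta$ by $M_\eta$ extends to some $t\in\Aut_C(X)$. By \eqref{eq: translation},
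$$
(t^*\tau^*D)_\eta\sim(\tau^*D)_\eta-nM_\eta\sim D_\eta .
$$
So $(\tau\circ t,\sigma)\in N$, and $\sigma$ lies in the image of $N$.
\end{proof}

\begin{Lem}\label{Lem: algebraic}
The subgroup $N$ is closed in $\ea(X/C)$ and of finite type.
\end{Lem}
\begin{proof}
Since $(V_\tau)_\eta$ has degree zero, it is principal if and only if $\cO_X(V_\tau)|_{X_\eta}$ has a non-zero section. By semicontinuity over $C$, this means that
$$
h^0(X_c,\cO_X(V_\tau)|_{X_c})\ge1\quad\text{for all } c\in C(\sk).
$$
For each $c$ this is a closed condition on $(\tau,\sigma)$, by semicontinuity over $\ea(X/C)$. Hence $N$ is closed.

The group $N$ permutes the finitely many components of the singular fibres. Let $N_1\subseteq N$ be the subgroup of finite index that preserves each of them, and let $(\tau,\sigma)\in N_1$. The smooth fibres are irreducible and numerically equivalent, so $\tau(\Theta)\equiv\Theta$ for every irreducible vertical curve $\Theta$. Thus
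$$
V_\tau\cdot\Theta=D\cdot\tau(\Theta)-D\cdot\Theta=0 .
$$
But $V_\tau$ is itself linearly equivalent to a vertical divisor, so $V_\tau^2=0$. The equality $D^2=(\tau^*D)^2=(D+V_\tau)^2$ then gives $D\cdot V_\tau=0$. By the Hodge index theorem, $V_\tau\equiv0$.

So $N_1$ fixes $D$ in $\Num(X)$. It also acts on the definite lattice $D^\perp$, whose isometry group is finite. Hence a subgroup $N_2\subseteq N_1$ of finite index acts trivially on $\Num(X)$. If $L$ is ample and $(\tau,\sigma)\in N_2$, the Riemann--Roch formula gives
$$
\chi(X,m(L+\tau^*L))=\chi(X,2mL)\quad\text{for all } m .
$$
By Proposition~\ref{Prop: Hilb}, $N_2$ lies in an open subscheme of finite type of $\bAut_\sk(X)\times\bAut_\sk(C)$. Finitely many translates of this subscheme cover $N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop: H}]
By the two lemmas, $N$ is an infinite algebraic group, so $\dim N>0$. Among its closed connected subgroups of positive dimension, choose one, $H$, of least dimension. Since $N\to\B(X/C)$ has finite kernel, $H$ moves some closed point $c\in C$. The orbit of $c$ has dimension one, so the reduced identity component of its stabilizer has dimension $\dim H-1$. By minimality this number is zero.
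\end{proof}

This completes the proof of Theorem~\ref{Thm: main}, and so of Theorem~\ref{Thm: front}.

\begin{Rem}
Neither lemma assumes that $\B(X/C)$ is infinite. Together they show that $\B(X/C)$ is always a closed subgroup of $\bAut_\sk(C)$, being a finite union of cosets of the image of the algebraic group $N$.
\end{Rem}

\section{Classification and consequences}

\subsection{The four kinds of fibrations}
Sorting the triples by the group $H$ gives the division into four kinds found in \cite[Thms.~6.4 and 7.15]{Gu}.

\begin{Cor}\label{Cor: list}
A relatively minimal surface fibration of genus $g\ge1$ has infinite $\B(X/C)$ if and only if it arises from a triple $(H,G,F)$ as in Theorem~\ref{Thm: main}(1). Every such fibration is of one of the following kinds.
\begin{enumerate}
\item[(A)] $H$ and $C$ are elliptic curves, $X=(F\times H)/G$, and $f$ is smooth.
\item[(B)] $X=F\times\p$ and $C=\p$.
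\item[(C)] $\mathrm{char}\,\sk>0$, $1\ne G\subset H=\Ga$, $C\simeq\p$, and $f$ has exactly one singular fibre.
\item[(D)] $1\neq G\subset H=\Gm$, $C\simeq\p$, and $f$ has exactly two singular fibres.
\end{enumerate}
In case (A), $\kappa(X)=\kappa(F)$. In the other cases $X$ is birational to $(F/G)\times\p$, so $\kappa(X)=-\infty$. If $g\ge2$, then $G$ is \'etale.
\end{Cor}
\begin{proof}
Given a triple, the morphism $(F\times H)/G\to H/G$ is smooth with closed fibres $F$, since it becomes a product over $H$. The translations by $H(\sk)$ act on it, and induce the infinite group $H(\sk)/G(\sk)$ on the base. Each extends to the relatively minimal model, by Proposition~\ref{Prop: models} applied to $\sigma\circ f$ and $f$, where $\sigma$ is the induced automorphism of $C$. So $\B(X/C)$ is infinite. The converse and the list follow from Theorem~\ref{Thm: main} and Proposition~\ref{Prop: groups}(2). If $g\ge2$, then $\bAut_\sk(F)$ is \'etale, hence so is $G$.

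In case (A), the finite surjection $\pi\colon F\times H\to X$ is a base change of $H\to C$, and $\omega_C$ is trivial. So $\pi^*\omega_X\simeq\pi^*\omega_{X/C}\simeq p_1^*\omega_F$. Pulling back by $\pi$ preserves the Iitaka dimension, so $\kappa(X)=\kappa(F)$.

In the other cases $H$ is $\Ga$ or $\Gm$. For $x\in F(\sk)$ we have $H^0(F,\mathcal T_F(-x))=0$, so the stabilizer of $x$ in $G$ is \'etale. It is therefore trivial on the open set $F_0$ obtained by removing the fixed points of the non-trivial elements of $G(\sk)$. Then $(F_0\times H)/G\to F_0/G$ is an $H$-torsor, and it is generically trivial by Hilbert's Theorem~90 and its additive analogue.
\end{proof}

For $g=1$, an explicit list of triples is a question about automorphisms of elliptic curves. It is treated in \cite[\S~7.3 and Appendix]{Gu}, and we do not revisit it.

\subsection{On the minimal resolution}
Let $Y$ be the minimal resolution of $(F\times C')/G$. In cases (A) and (B) we have $X=Y$ by Theorem~\ref{Thm: main}(2). The same holds whenever $F/G$ has positive genus. Indeed, an irreducible vertical curve on $Y$ is either exceptional for the minimal resolution or dominates $F/G$, so it is not a $(-1)$-curve. In general, however, the contractions in Theorem~\ref{Thm: main}(1) are needed. So the arrow that is drawn solid in \cite[Thm.~7.1]{Gu} has to be read as the birational map of \cite[Thm.~1.4]{Gu}.

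\begin{Exa}\label{Exa: IV}
Let $\sk=\mathbb C$ and $G=\mu_3\subset H=\Gm$, and let $F$ be the elliptic curve with $j=0$, on which $\zeta\in\mu_3$ acts by complex multiplication by $\zeta$. Over $0$, the surface $(F\times\p)/G$ has three singular points of type $\frac13(1,1)$. The fibre of $Y$ there is $3R+E_1+E_2+E_3$, with smooth rational components, $E_i^2=-3$ and $R^2=-1$. Contracting $R$ gives the fibre of $X$, which is reduced and of type $IV$. Hence $X\neq Y$.

No other choice of the data in Theorem~\ref{Thm: front} gives a birational $C$-morphism $X\to(F\times C')/G$. For any such data, the fibre of the quotient over $0$ has multiplicity equal to the ramification index $e$ of $C'\to C$ over $0$. If $e=1$, this fibre is smooth, and then so is that of $X$ by Proposition~\ref{Prop: models}. If $e>1$, such a morphism would force a multiple component in the fibre of $X$.
\end{Exa}

\subsection{Surfaces of Kodaira dimension one}

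\begin{Cor}[{\cite[\S~7.4]{Gu}}]
Let $S$ be a minimal surface with $\kappa(S)=1$ whose Iitaka fibration $S\to C$ has smooth generic fibre. Then $\Aut_\sk(S)$ acts on $C$ through a finite group, and it has an abelian subgroup of finite index. In particular it is a Jordan group.
\end{Cor}
\begin{proof}
The Iitaka fibration is relatively minimal of genus one, and every automorphism of $S$ preserves it. For $g=1$, Corollary~\ref{Cor: list} only allows Kodaira dimension $0$ or $-\infty$, so $\B(S/C)$ is finite. Finally, the translations of the generic fibre form an abelian subgroup of finite index in $\Aut_C(S)$.
\end{proof}

\end{document}
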